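\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ta}{\tilde{\mathfrak{a}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Unbounded quantum It\^{o} algebras]{On the L\'{e}vy--Khinchin decomposition\\ of unbounded quantum It\^{o} algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decomposition of a quantum It\^{o} algebra into Brownian and L\'{e}vy
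components is extended to algebras with unbounded multiplication and no
quotient identity, and the admissible growth of the moments is found exactly.
It is proved that all It\^{o} algebras with mixed moments of growth $M_n$
decompose in a completion controlling $s$ left multiplications by the
generators if and only if $\sum M_n^{-s/n}=\infty$. They decompose with all
multiplications continuous if and only if $\liminf\log M_n/(n\log n)=0$. For
mean square approximation, and for algebras generated by Lie algebras, the
exact condition is Carleman's. In particular, an It\^{o} algebra with two
generators is constructed which is not dense, even in mean square, in any
orthogonal sum of a Brownian and a L\'{e}vy algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $x(t)$ be a centred classical L\'{e}vy process with moments of all orders,
Wiener component $\sigma w(t)$ and L\'{e}vy measure $\nu$. The differential
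$\mathrm{d}t$ and the powers $(\mathrm{d}x)^n$ span a commutative algebra, with
mean values
\[
\langle(\mathrm{d}x)^{n+2}\rangle=\mathrm{d}t\int\lambda^n\varrho(\mathrm{d}\lambda),
\qquad \varrho=\sigma^2\delta_0+\lambda^2\nu .
\]
If the jumps take finitely many values, then
$\sigma\,\mathrm{d}w=p(\mathrm{d}x)\,\mathrm{d}x$ up to a multiple of
$\mathrm{d}t$, where $p$ is a polynomial equal to $1$ at the origin and to $0$
at the jumps. In general the Wiener differential can only be a limit of such
expressions. It is a mean square limit when the polynomials are dense in
$L^2(\varrho)$, as they are in the setting of Nualart and Schoutens \cite{NS}.
Thus the algebraic form of the L\'{e}vy--Khinchin theorem is a statement about
a completion, and it is tied to the moment problem.

Belavkin \cite{B1} gave axioms for noncommutative It\^{o} algebras, covering
both the classical multiplication tables and that of Hudson and Parthasarathy
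\cite{HP}. He proved that an It\^{o} algebra with a quotient identity $e$ is an
orthogonal sum of a Brownian and a L\'{e}vy algebra, the Brownian component of
$a$ being $(1-e)a(1-e)$, and he announced a general infinite dimensional
version. This was taken up in \cite{B2} and obtained in \cite[Theorem 5]{B3}
for It\^{o} B*-algebras, which are complete and have bounded multiplication
operators. Yang \cite[Section 2.3.2]{Y} has proved a decomposition of the same
kind for full pseudo left Hilbert algebras, where left multiplication is again
bounded. The bounded case is also close to the theory of symmetric operator
algebras in the Pontryagin space $\Pi_1$ \cite{Sh}. Boundedness, however,
excludes even the Gamma process.

Without boundedness one has Sch\"{u}rmann's splitting of a cocycle into a
Gaussian part and a remainder \cite[Chapter 5]{Sc}. It places any It\^{o}
algebra inside a larger decomposed one, but does not say whether the two parts
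can be recovered from the given differentials. Franz, Gerhold and Thom
\cite{FGT} showed that a generating functional on a fixed algebra need not split
along with its cocycle. Their obstruction is cohomological and does not arise
for It\^{o} algebras, where it is absorbed by the element $\mathrm{d}t$.

This leaves two questions. Is the Brownian component of an arbitrary It\^{o}
algebra a limit of its own elements? If not, how fast may the moments grow
before this fails? We show that the first answer is negative, even for mean
square limits, and we answer the second exactly. Suppose that the products of
$n+1$ generators have standard deviation at most $C^{n+1}M_n$. These bounds
guarantee an approximation which survives all right multiplications and $s\geq1$
left multiplications by generators if and only if
\[
\sum_{n\geq1}M_n^{-s/n}=\infty .
\]
For $s=1$ this is Carleman's condition, which is also exact for mean square
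approximation. For commutative algebras, and more generally for those generated
by Lie algebras, Carleman's condition gives all $s$ at once. In general each $s$
has its own threshold.

The proof replaces $1-e$ in Belavkin's formula by a power of the resolvent of
the sum of the squares of the generators. This resolvent is not in the algebra,
but the coefficients of its asymptotic expansion are, and quasi-analyticity
allows us to pass from the coefficients to the function. That step adapts
Carleman's method for the moment problem \cite{C}; compare the quasi-analytic
vectors of Nussbaum \cite{Nu}. In the Lie case we also use an estimate of
Nelson \cite{Ne}.

In the next section we recall the fundamental representation and describe the
completions. The main theorem is stated in Section 3, where its conditions are
shown to be sufficient. The examples of Section 4 show that they are necessary.

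\section{Representations and completions of It\^{o} $\star$-algebras}

Following \cite{B1}, an \emph{It\^{o} algebra} is a complex associative
$\star$-algebra $\fa$ with a Hermitian element $d_t$ satisfying $ad_t=0=d_ta$
for all $a$, and with a linear $\star$-functional $l$ such that
$l(a^\star a)\geq0$ and $l(d_t)=1$. Let $\fa_1$ be $\fa$ with a unit adjoined.
The state $l$ is assumed faithful, in the sense that $l(waw')=0$ for all
$w,w'\in\fa_1$ implies $a=0$. Subalgebras are always $\star$-invariant and
contain $d_t$. We write $\fa^2$ for the linear span of $d_t$ and all products
$aa'$, and $\jmath$ for $\sqrt{-1}$. Scalar products are linear in the second
argument.

The GNS construction gives a linear map $k$ of $\fa$ onto a pre-Hilbert space
$\cK$, with completion $\cH$, and a $\star$-representation $i$ on $\cK$:
\[
(k(a)|k(a'))=l(a^\star a'),\qquad i(a)k(a')=k(aa').
\]
The operators $i(a)$ may be unbounded. For any pre-Hilbert space $\cK$, the
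Hudson--Parthasarathy algebra $\mathfrak{l}(\cK)$ consists of the quadruples
$(\alpha,\xi,\eta,A)$, where $\alpha\in\C$, $\xi,\eta\in\cK$, and $A$ is an
operator on $\cK$ with an adjoint $A^\dagger$ on $\cK$. Scalars act on $\eta$
by their conjugates, and
\begin{align*}
(\alpha,\xi,\eta,A)(\alpha',\xi',\eta',A')&=((\eta|\xi'),A\xi',A'^\dagger\eta,AA'),\\
(\alpha,\xi,\eta,A)^\star&=(\bar\alpha,\eta,\xi,A^\dagger).
\end{align*}
We identify $\fa$ with its image in $\mathfrak{l}(\cK)$ under the fundamental
representation $a\mapsto(l(a),k(a),k(a^\star),i(a))$ of \cite{B1}. Conversely,
a subalgebra of $\mathfrak{l}(\cK)$ whose second entries exhaust $\cK$ is an
It\^{o} algebra, with $d_t=(1,0,0,0)$, $l=\alpha$, $k=\xi$ and $i=A$.

\begin{definition}
A subalgebra $\fb$ is \emph{Brownian} if $k(\fb^2)=0$. A subalgebra $\fc$ is
\emph{L\'{e}vy} if $k(\fc^2)$ is dense in $k(\fc)$. An It\^{o} algebra is
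\emph{split} if it is a sum $\fb+\fc$ of such subalgebras with $\fb\fc=0$.
\end{definition}

Let $\cE$ be the closure of $k(\fa^2)$ in $\cH$, let $E$ be the orthoprojector
onto $\cE$, and put $P=I-E$. If $\fa=\fb+\fc$ is split, then
$k(ab)=0=k(ba)$ for all $a\in\fa$, $b\in\fb$. Hence $k(\fb)\perp\cE$, while
$k(\fc)\subseteq\cE$. So the Brownian component $b$ of any element $a=b+c$
satisfies
\begin{equation}\label{comp}
k(b)=Pk(a),\qquad k(b^\star)=Pk(a^\star),\qquad i(b)=0 .
\end{equation}
Such components can always be adjoined. The next proposition is
Sch\"{u}rmann's construction \cite[Chapter 5]{Sc}, \cite[Section 2]{FGT} in the
present language.

\begin{proposition}\label{hull}
For any It\^{o} algebra $\fa$, the quadruples
$\beta(a)=(0,Pk(a),Pk(a^\star),0)$ generate together with $\fa$ a split
It\^{o} algebra $\fa^\natural=\fa+\beta(\fa)$. Its components are
$\fb=\C d_t+\beta(\fa)$ and $\fc=\{a-\beta(a):a\in\fa\}$.
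\end{proposition}

\begin{proof}
Extend $i(a)$ to $\cK^\natural=E\cK\oplus P\cK\supseteq\cK$ by
$i(a)(E\xi+P\xi')=i(a)\xi$. This is the restriction to $\cK^\natural$ of the
Hilbert space adjoint of $i(a^\star)$, since $i(a^\star)\cK\subseteq\cE$. In
particular it is well defined. It has range in $\cK\cap\cE$ and gives a
$\star$-representation vanishing on $P\cK$. Thus $\fa$ and $\beta(\fa)$ lie in
$\mathfrak{l}(\cK^\natural)$, and the second entries of $\fa^\natural$ exhaust
$\cK^\natural$.

The map $\beta$ is linear, commutes with $\star$ and vanishes on $\fa^2$. For
$y=(\alpha,\xi,\eta,A)\in\fa^\natural$ we have
$\beta(a)y=(Pk(a^\star)|\xi)\,d_t$. Hence $\fb$ is Brownian and $\fb\fc=0$.
Also $(a-\beta(a))(a'-\beta(a'))\in aa'+\C d_t$, so that
$\fc^2=\fa^2\subseteq\fc$. Therefore $\fc$ is a subalgebra, and $k(\fc^2)$ is
dense in $k(\fc)=E\cK$.
\end{proof}

The question is whether $\fa$ is dense in a split algebra. Fix a set $X$ of
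Hermitian elements which, together with $d_t$, generates $\fa$. A \emph{word}
$w$ of length $|w|$ is a product of $|w|$ elements of $X$, the empty word being
$1$. Let $\ta\supseteq\fa$ be an It\^{o} algebra with the same $d_t$ whose
state extends $l$, and consider on $\ta$ the seminorms
\begin{equation}\label{semi}
|l(a)|,\qquad \|k(waw')\|,\qquad \|k(wa^\star w')\| .
\end{equation}
The choice $w=w'=1$ gives the \emph{mean square topology}. In the Fock
representation it describes mean square convergence of the process
$\Lambda(t,a)$ and of its adjoint. For an integer $s\geq1$, the topology
$\tau_s$ is obtained by taking all $w'\in\ta_1$ and all words $w$ with
$|w|\leq s$. Already $\tau_1$ implies strong convergence of $i(a)$ and
$i(a^\star)$ on $k(\ta)$. Taking all $w,w'\in\ta_1$ gives $\tau_\infty$, which
does not depend on $X$. It is the weakest locally convex topology in which $l$,
$\|k(\cdot)\|$ and $\star$ are continuous and the product is separately
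continuous.

\begin{definition}
The algebra $\fa$ is \emph{decomposable in the mean}, \emph{decomposable to
order $s$}, or \emph{completely decomposable} if it is dense in some split
It\^{o} algebra $\ta$ for the mean square topology, for $\tau_s$, or for
$\tau_\infty$ respectively.
\end{definition}

Each of these properties implies the preceding one.

\begin{proposition}\label{crit}
For $1\leq s\leq\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\fa$ is $\tau_s$-dense in some split It\^{o} algebra.
\item[(b)] For each $x\in X$ there is a net of Hermitian elements
$a_\lambda\in\fa$ such that $k(a_\lambda)\to Pk(x)$, and
$k(wa_\lambda w')\to0$ for all words $w,w'$, not both empty, with $|w|\leq s$.
\item[(c)] $\fa$ is $\tau_s$-dense in $\fa^\natural$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fa$ be $\tau_s$-dense in a split algebra $\ta$. The two algebras have the
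same space $\cH$. For $x\in X$ and $y\in\ta$, the vector $k(xy)$ is a limit of
vectors $k(xa)$ with $a\in\fa$, so it lies in $\cE$. It follows that
$k(ay)\in\cE$ for all $a\in\fa$, $y\in\ta$. For $y'\in\ta$, the vector $k(y'y)$
is a limit of such vectors $k(ay)$. So the two algebras also have the same
space $\cE$. By \eqref{comp}, the Brownian component $b$ of $x$ in $\ta$ has
$k(b)=k(b^\star)=Pk(x)$, and $k(wbw')=0=k(wb^\star w')$ unless $w,w'$ are both
empty. The Hermitian parts of a net in $\fa$ converging to $b$ satisfy (b).

On $\fa^\natural$ it suffices to take words $w,w'$ in \eqref{semi}, because
multiplication by $\beta(a)$ takes values in $\C d_t$. So (b) says that
$a_\lambda-l(a_\lambda)d_t\to\beta(x)$ in $\tau_s$. Since $\fa$ is spanned by
$X$ and $\fa^2$, the elements $\beta(x)$ span $\beta(\fa)$, and (c) follows.
Finally, (c) implies (a) by Proposition \ref{hull}.
\end{proof}

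The proof shows that the Brownian component is necessarily given by $\beta$. If
$\fa$ has a quotient identity $e$ in the sense of \cite{B1}, then (b) holds with
the constant net $(1-e)x(1-e)$, and $\fa=\fa^\natural$.

\section{Decomposition of unbounded It\^{o} $\star$-algebras}

A \emph{weight} is a positive sequence $M=(M_n)_{n\geq0}$ with $M_0=M_1=1$ whose
ratios $\mu_n=M_n/M_{n-1}$ are nondecreasing. Then $M_n$ and $M_n^{1/n}$ are
nondecreasing, and $M_mM_n\leq M_{m+n}$. By the Denjoy--Carleman theorem
\cite[Theorems 19.10, 19.11]{R}, the following conditions are equivalent:
\begin{itemize}
\item $\sum M_n^{-1/n}=\infty$;
\item $\sum\mu_n^{-1}=\infty$;
\item $\int_0^\infty(1+t^2)^{-1}\log\omega(t)\,\mathrm{d}t=\infty$, where
$\omega(t)=\sup_n t^n/M_n$;
\item no nonzero $f\in C_c^\infty(\mathbb{R})$ satisfies
$\sup|f^{(n)}|\leq C^{n+1}M_n$ for some $C$ and all $n$.
\end{itemize}
Such a weight is called \emph{quasi-analytic}. Applying the equivalence to the
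weight $(M_n^s)$, we see that $\sum M_n^{-s/n}$ and $\sum\mu_n^{-s}$ diverge
together.

\begin{definition}
A finite set $F$ of Hermitian elements is \emph{of class $M$} if for some $C$
\begin{equation}\label{class}
\|k(x_0x_1\cdots x_n)\|\leq C^{n+1}M_n\qquad(n\geq0,\ x_0,\dots,x_n\in F).
\end{equation}
The algebra $\fa$, with its generating set $X$, is \emph{of class $M$} if every
finite subset of $X$ is of class $M$. It is \emph{of Lie type} if every finite
subset of $X$ lies in a finite $F\subseteq X$ for which the span of
$F\cup\{d_t\}$ is closed under commutators.
\end{definition}

Every finitely generated It\^{o} algebra is of some class. Algebras with
bounded operators $i(a)$ are of class $M_n\equiv1$, and the algebra of the Gamma
process is of class $M_n=n!$. Commutative algebras are of Lie type.

\begin{theorem}\label{main}
Let $M$ be a weight and let $s\geq1$ be an integer.
\begin{enumerate}
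\item[(i)] All It\^{o} algebras of class $M$ are decomposable to order $s$ if
and only if $\sum M_n^{-s/n}=\infty$.
\item[(ii)] All It\^{o} algebras of class $M$ are completely decomposable if and
only if
\[
\liminf_{n\to\infty}\frac{\log M_n}{n\log n}=0 .
\]
\item[(iii)] All It\^{o} algebras of class $M$ are decomposable in the mean if
and only if $\sum M_n^{-1/n}=\infty$.
\item[(iv)] All It\^{o} algebras of class $M$ and of Lie type are completely
decomposable if and only if $\sum M_n^{-1/n}=\infty$. The same is true with
``commutative'' in place of ``of Lie type''.
\end{enumerate}
When one of these conditions holds, $\fa$ is dense in $\fa^\natural$ for the
corresponding topology, and the L\'{e}vy component of $\fa^\natural$ lies in the
closure of $\fa^2$. When it fails, there is a counterexample with at most two
Hermitian generators.
\end{theorem}

For instance, the class $M_n=(n!)^\theta$ guarantees decomposability to order
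$s$ exactly when $s\theta\leq1$. It guarantees complete decomposability for no
$\theta>0$.

For a finite set $F=\{x_1,\dots,x_d\}$ of Hermitian elements, let $\fa_F$ be the
subalgebra generated by $F$. Let $\cH_F$ be the closure of $\cK_F=k(\fa_F)$, and
let $E_F$ be the orthoprojector onto the closure $\cE_F$ of $k(\fa_F^2)$. Put
$h=\sum_jx_j^2$. We call $a\in\C1+\fa_F$ \emph{dominated} if for some $C$ and
some integer $r\geq1$
\begin{equation}\label{dom}
\|i(a)\xi\|\leq C\|(1+i(h))^r\xi\|\qquad(\xi\in\cK_F).
\end{equation}
The dominated elements form a linear space. It contains $1$ and $F$, since
$\sum_j\|i(x_j)\xi\|^2=(\xi|i(h)\xi)$.

\begin{lemma}\label{key}
Let $F$ be of class $M$, with $M$ quasi-analytic, and let $x\in F$. Let $S$ be a
finite set of pairs $(w,w')$ of words in $F$, not both empty, with $w$
dominated. Then there are Hermitian elements $b_n\in x+\fa_F^2$ such that
\[
k(b_n)\to k(x)-E_Fk(x),\qquad k(wb_nw')\to0\quad\text{for all }(w,w')\in S .
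\]
\end{lemma}

\begin{proof}
\emph{Step 1. The resolvents.} For $a\in\C1+\fa_F$ put
$\bk(a)=(k(x_ja))_{j=1}^d\in\cH_F^d$. Let $\Pi:\cH_F^d\to\cH_F$ be the
coordinate corresponding to $x$, so that $\Pi\bk(a)=k(xa)$. The operator
$\xi\mapsto(i(x_j)\xi)_j$ from $\cK_F$ to $\cH_F^d$ is closable, because its
adjoint is defined on $\cK_F^d$, where it equals
$(\xi_j)\mapsto\sum_j i(x_j)\xi_j$. Let $T$ be its closure. The operators
$A=T^*T$ and $B=TT^*$ are self-adjoint and nonnegative, and
\begin{equation}\label{AB}
Ak(a)=k(ha)\quad(a\in\fa_F),\qquad B\bk(a)=\bk(ha)\quad(a\in\C1+\fa_F).
\end{equation}
The range of $T^*$ contains $k(\fa_F^2)$, so $\ker A=\ker T$ is orthogonal to
$\cE_F$.

Put $S_1=S\cup\{(1,1)\}$, and choose one exponent $r$ in \eqref{dom} for all the
left words $w$ in $S_1$. For each of them there is a bounded operator $L_w$ on
$\cH_F$ with $L_w(1+A)^r\xi=i(w)\xi$ for $\xi\in\cK_F$. For the empty word we
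take $L_1=(1+A)^{-r}$. For $z\in\C\setminus(-\infty,0]$ define
$W(z)\in\cH_F^{S_1}$ by
\begin{equation}\label{W}
W_{w,w'}(z)=L_w\,(1+A)^r(1+A/z)^{-r}\,\Pi\,(1+B/z)^{-r}\,\bk(w') .
\end{equation}
Formally this is $k(wuxuw')$ with $u=(1+h/z)^{-r}$. The function $W$ is
holomorphic, because $(1+A)(1+A/z)^{-1}=z+(1-z)(1+A/z)^{-1}$.

Write $z=\kappa^2$ with $\re\kappa\geq1$. For $t\geq0$ we have
$|1+t/z|=|\kappa+t/\kappa|/|\kappa|\geq1/|\kappa|$. Therefore
\begin{equation}\label{res}
\begin{gathered}
\|(1+A/z)^{-1}\|\leq|\kappa|,\qquad\|(1+B/z)^{-1}\|\leq|\kappa|,\\
\|(1+A)(1+A/z)^{-1}\|\leq3|\kappa|^3 .
\end{gathered}
\end{equation}

\emph{Step 2. The expansion at infinity.} Let $\gamma_n=\binom{-r}{n}$, so that
$|\gamma_n|\leq2^{n+r}$. For $N\geq1$, the partial fraction decomposition of
$t^{-N}(1+t)^{-r}$ gives
\begin{gather*}
(1+t)^{-r}=\sum_{n<N}\gamma_nt^n+t^N\rho_N(t),\\
\rho_N(t)=(-1)^N\sum_{j=1}^r\binom{N+r-j-1}{r-j}(1+t)^{-j}.
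\end{gather*}
By \eqref{res}, the operators $\rho_N(A/z)$ and $\rho_N(B/z)$ have norm at most
$2^{N+r}|\kappa|^r$. In \eqref{W} expand $(1+B/z)^{-r}$ to order $N$. In the
term of order $m<N$, which contains the vector $k(xh^mw')\in\cK_F$, expand
$(1+A/z)^{-r}$ to order $N-m$. Using \eqref{AB} we obtain
\[
W_{w,w'}(z)=\sum_{n+m<N}\gamma_n\gamma_mz^{-n-m}k(wh^nxh^mw')+z^{-N}R_{w,w'},
\]
where
\begin{align*}
R_{w,w'}={}&L_w(1+A)^r(1+A/z)^{-r}\,\Pi\,\rho_N(B/z)\,\bk(h^Nw')\\
&+\sum_{m<N}\gamma_mL_w\,\rho_{N-m}(A/z)\,k\bigl((1+h)^rh^{N-m}xh^mw'\bigr).
\end{align*}
Let $q=2r+\max|w'|$, the maximum being over $S_1$. Each vector on which the
operators in $R_{w,w'}$ act is a sum of at most exponentially many (in $N$)
images under $k$ of words of length at most $2N+q+1$. By \eqref{class} and
\eqref{res}, $\|R_{w,w'}\|\leq C_1^NM_{2N+q}|\kappa|^{4r}$, where $C_1$ does not
depend on $N$ or $\kappa$.

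Put $Ja=(k(waw'))_{(w,w')\in S_1}$ and
\[
y_j=\sum_{n+m=j}\gamma_n\gamma_mh^nxh^m .
\]
For $j\geq1$ the element $y_j$ is Hermitian and belongs to $\fa_F^2$. We have
shown that
\begin{equation}\label{asym}
\Bigl\|W(\kappa^2)-Jx-\sum_{1\leq j<N}\kappa^{-2j}Jy_j\Bigr\|
\leq C_2^NM_{2N+q}|\kappa|^{4r-2N}
\end{equation}
for all $N\geq1$ and $\re\kappa\geq1$.

\emph{Step 3. Quasi-analyticity.} Let $V\subseteq\cH_F^{S_1}$ be the closure of
the real linear space $\{Jy:y=y^\star\in\fa_F^2\}$. We claim that
\begin{equation}\label{inV}
W(z)\in Jx+V\qquad(z>0).
\end{equation}
Let $\eta\in\cH_F^{S_1}$ satisfy $\re(\eta|V)=0$. The function
\[
g(\kappa)=(\eta\,|\,W(\kappa^2)-Jx)+(W(\bar\kappa^2)-Jx\,|\,\eta)
\]
is holomorphic for $\re\kappa>0$. Its asymptotic coefficients
$2\re(\eta|Jy_j)$ all vanish, so \eqref{asym} gives
$|g(\kappa)|\leq2\|\eta\|C_2^NM_{2N+q}|\kappa|^{4r-2N}$ for $\re\kappa\geq1$.

Put $f(\kappa)=\kappa^{-4r-q-1}g(\kappa)$. For $n\geq q+2$ choose $N$ with
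$2N+q\in\{n-1,n\}$, and for smaller $n$ choose $N=1$. This gives
\[
|f(\kappa)|\leq C_3^{n+1}M_n|\kappa|^{-n}\qquad(n\geq0,\ \re\kappa\geq1).
\]
So $f$ is bounded on this half-plane, and
$|f(\kappa)|\leq C_3/\omega(|\kappa|/C_3)$. Since $M$ is quasi-analytic,
\[
\int_{-\infty}^{\infty}\frac{\log|f(1+\jmath t)|}{1+t^2}\,\mathrm{d}t=-\infty .
\]
A bounded holomorphic function on a half-plane with this property vanishes
identically. Hence $g=0$ on the whole half-plane $\re\kappa>0$. For real
$\kappa$ this means $\re(\eta|W(\kappa^2)-Jx)=0$, which proves \eqref{inV}.

\emph{Step 4. The limit at zero.} Let $z$ decrease from $1$ to $0$. By the
spectral theorem, $(1+A)^r(1+A/z)^{-r}$ and $(1+B/z)^{-r}$ are contractions
converging strongly to the orthoprojectors $P_A$ and $P_B$ onto $\ker A$ and
$\ker B$. Since $V$ is closed, \eqref{inV} provides Hermitian elements
$b_n\in x+\fa_F^2$ with
\[
k(wb_nw')\to\xi_{w,w'}:=L_wP_A\Pi P_B\bk(w')\qquad((w,w')\in S_1).
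\]
It remains to identify these limits. If $w'$ is not empty, then
$\bk(w')=Tk(w')$ is orthogonal to $\ker T^*=\ker B$, so $\xi_{w,w'}=0$. The
vector $\xi_{1,1}=P_A\Pi P_B\bk(1)$ is orthogonal to $\cE_F$, whereas
$k(x)-\xi_{1,1}=\lim k(x-b_n)$ belongs to $\cE_F$. Hence
$\xi_{1,1}=k(x)-E_Fk(x)$. Finally, if $(w,1)\in S$, then for every
$\xi\in\cK_F$
\[
(\xi|\xi_{w,1})=\lim(i(w^\star)\xi|k(b_n))=(i(w^\star)\xi|\xi_{1,1})=0,
\]
because $i(w^\star)\xi\in\cE_F$. So $\xi_{w,1}=0$.
\end{proof}

The following estimate is a weak form of one due to Nelson \cite{Ne}.

\begin{lemma}\label{nelson}
If the span of $F\cup\{d_t\}$ is closed under commutators, then every word in
$F$ is dominated.
\end{lemma}

\begin{proof}
For $\xi\in\cK_F$ put $|\xi|_n^2=\sum_{|w|\leq n}\|i(w)\xi\|^2$. If
$w=x_{j_1}\cdots x_{j_n}$, then $w^\star w$ is a rearrangement of
$x_{j_1}^2\cdots x_{j_n}^2$. Hence $\sum_{|w|=n}w^\star w-h^n$ is a linear
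combination of $d_t$ and words of length at most $2n-1$. Cutting each of these
words in the middle, we get
\[
|\xi|_n^2\leq|\xi|_{n-1}^2+(\xi|i(h)^n\xi)+C|\xi|_n|\xi|_{n-1}.
\]
So $|\xi|_n^2\leq2(\xi|i(h)^n\xi)+C'|\xi|_{n-1}^2$, and by induction
$|\xi|_n\leq C_n\|(1+i(h))^n\xi\|$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
We verify condition (b) of Proposition \ref{crit} with
$a_\lambda\in x+\fa^2$. This also gives the assertion about the L\'{e}vy
component, which is spanned by $\fa^2$ and the elements $x-\beta(x)$.

Fix $x\in X$, $\varepsilon>0$ and a finite set $S$ of pairs of words, not both
empty. As the finite set $F\subseteq X$ increases, $E_F$ converges strongly to
$E$. So every sufficiently large $F$ contains $x$ and all letters occurring in
$S$, and satisfies $\|E_Fk(x)-Ek(x)\|<\varepsilon$. It is therefore enough to
obtain the conclusion of Lemma \ref{key} for one such $F$ and the given $S$.

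In case (iv), choose $F$ as in Lemma \ref{nelson}. Then Lemma \ref{key} applies
to any $S$.

In case (i), the left words in $S$ have length at most $s$. Enlarge $F$ to
\[
F'=F\cup\{w+w^\star,\ \jmath(w-w^\star):\ w\text{ a word in }F,\ 1\leq|w|\leq s\}.
\]
Then $\fa_{F'}=\fa_F$. Every nonempty word in $F$ of length at most $s$ lies in
the span of $F'$, and so is dominated with respect to $F'$. A product of $n+1$
elements of $F'$ is a sum of at most $2^{n+1}$ words in $F$ of length at most
$s(n+1)$, with coefficients of modulus one. Thus $F'$ is of class $M'$, where
$M'$ is the weight
\[
M'_n=M_{s(n+1)}M_s^{n-1}M_{2s}^{-n}.
\]
Its ratios satisfy $M'_n/M'_{n-1}\leq\mu_{s(n+1)}^s$. Since $\mu_n$ is
nondecreasing and $\sum\mu_n^{-s}=\infty$, also
$\sum\mu_{s(n+1)}^{-s}=\infty$. So $M'$ is quasi-analytic, and Lemma \ref{key}
applies to $F'$.

Case (iii) follows from case (i) with $s=1$.

For (ii), put $R_n=M_n^{1/n}$. The condition in (ii) says that
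$\liminf\log R_n/\log n=0$, and it is equivalent to
\begin{equation}\label{alls}
\sum R_n^{-s}=\infty\quad\text{for every }s\geq1 .
\end{equation}
Indeed, if the lower limit is zero, then $\sum_{n\leq N}R_n^{-s}\geq NR_N^{-s}$
is unbounded in $N$. If it is positive, then $R_n\geq n^\theta$ for some
$\theta>0$ and all large $n$, so the series converges for $s>1/\theta$. Each
finite $S$ is covered by case (i) for some $s$, which proves (ii).
\end{proof}

The proof allows the weight to depend on $F$, provided that each weight
satisfies the relevant condition.

The theorem for B*-algebras \cite[Theorem 5]{B3} is recovered as follows. If
the operators $i(a)$ are bounded, take $r=1$ and approximate $(1+t/z)^{-1}$
uniformly on $[0,\|i(h)\|]$ by real polynomials $p$ with $p(0)=1$. The elements
$b=p(h)xp(h)$ then satisfy $k(b)\to W_{1,1}(z)$ and
$\limsup\|i(b)\|\leq\sqrt z/2$. Letting $z\to0$ and increasing $F$, we see that
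$\beta(x)$ is a limit of elements of $\fa$ in the operator seminorm and the mean
square seminorms simultaneously. If $\fa$ is complete for these seminorms, then
$\fa=\fa^\natural$.

\section{Non-decomposable It\^{o} algebras}

We now prove necessity in Theorem \ref{main}. Example \ref{ex1} settles (iv),
Example \ref{ex2} settles (iii), and Example \ref{ex3} settles (i). In view of
\eqref{alls}, Example \ref{ex3} also settles (ii).

\subsection{Beyond Carleman's condition}

Suppose that $M$ is not quasi-analytic, and take a nonzero
$f\in C_c^\infty(\mathbb{R})$ with $\sup|f^{(n)}|\leq C^{n+1}M_n$. By the
Leibniz rule $|f|^2$ obeys bounds of the same form. After an affine change of
variable and a normalization we obtain $v\in C_c^\infty(0,1)$ with
\[
v\geq0,\qquad\|v\|=1,\qquad\|D^nv\|\leq C^nM_n,\qquad
D=\jmath\,\frac{\mathrm{d}}{\mathrm{d}t},
\]
for a new constant $C\geq1$, the norm being that of $L^2(0,1)$. The operator $D$
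is symmetric on the linear span $\cK_0$ of the functions $D^nv$, $n\geq0$.

\begin{example}\label{ex1}
Let $\fa\subseteq\mathfrak{l}(\cK_0)$ be generated by $x=(0,v,v,D)$. Since
$k(x^{n+1})=D^nv$, this is a commutative It\^{o} algebra of class $M$. All
functions in $\cE$ have zero integral and $v$ does not, so $Pv\neq0$.

If $\fa$ were decomposable to order $1$, Proposition \ref{crit} would give
$f_\lambda\in\cK_0$ with $f_\lambda\to Pv$ and $Df_\lambda\to0$. This is
impossible, because $\|f\|\leq\|Df\|$ on $C_c^\infty(0,1)$. In particular $\fa$
is not completely decomposable.
\end{example}

Failure in the mean cannot occur for a commutative algebra, or whenever $l$ is a
trace. In that case $k(a)\mapsto k(a^\star)$ extends to a conjugation of $\cH$
which preserves $\cE$ and hence commutes with $E$. If $y_n\in\fa^2$ have
$l(y_n)=l(x)$ and $k(y_n)\to Ek(x)$, then also $k(y_n^\star)\to Ek(x)$, so
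$x-y_n\to\beta(x)$ in mean square. The next example is therefore necessarily
noncommutative. It uses the boundary form of the symmetric operator $D$ to tie
the Brownian component to the L\'{e}vy component.

\begin{example}\label{ex2}
Let $\cK=\cK_0\oplus\C e$, where $e$ is a unit vector, and let $Q$ be the
orthoprojector of $\cK$ onto $\cK_0$. Put $De=0$ and $Y\xi=(v|\xi)v$. Let
$\fa\subseteq\mathfrak{l}(\cK)$ be generated by the Hermitian elements
\[
x=(0,\,v+e,\,v+e,\,D),\qquad y=(0,\,\jmath v,\,\jmath v,\,Y).
\]
We have $k(x^nyx)=D^nv$ and $k(x-yx)=e$. So $k(\fa)=\cK$ and $k(\fa^2)=\cK_0$.
The algebra is of class $M$, because
\[
\|D^{n_0}YD^{n_1}Y\cdots YD^{n_m}v\|\leq\prod_j\|D^{n_j}v\|\leq C^nM_n,
\qquad n=n_0+\dots+n_m .
\]

Choose a smooth function $\zeta$ on $[0,1]$ with $\jmath\zeta'=v$. Since
$\int v\neq0$, the constant of integration can be fixed so that
$(\zeta|v)=-\jmath$. We regard $\zeta$ and $\cH$ as lying in
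$L^2(0,1)\oplus\C e$, so that $\zeta\perp e$. For $\xi\in\cK$ we have
$(\zeta|D\xi)=(v|\xi)$, by integration by parts, and
$(\zeta|Y\xi)=(\jmath v|\xi)$. Thus
\[
(\zeta|i(a)\xi)=(k(a^\star)|Q\xi)
\]
for $a=x$ and $a=y$. This extends to all $a\in\fa$, since for a generator $a$
and any $a'\in\fa$
\[
(\zeta|i(aa')\xi)=(k(a)|i(a')\xi)=(k(a'^\star a)|Q\xi).
\]
We claim that for all $a\in\fa$
\begin{equation}\label{tie}
(e|k(a))=(k(a^\star)|e)
=\frac{\jmath}{2}\bigl[(\zeta|k(a))-(k(a^\star)|\zeta)\bigr].
\end{equation}
The three expressions are linear in $a$. They all equal $1$ at $x$, and $0$ at
$y$ and at $d_t$. At a product $aa'$ the first two vanish. So does the third,
because both terms in the bracket equal $(k(a^\star)|Qk(a'))$. This proves
\eqref{tie}.

Suppose now that $\fa$ is mean square dense in a split It\^{o} algebra $\ta$.
Then $\ta$ has the same Hilbert space $\cH$, and \eqref{tie} holds on $\ta$ by
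continuity. For $a\in\fa$ and $\tilde a\in\ta$ we have
$(e|k(a\tilde a))=(i(a^\star)e|k(\tilde a))=0$. The first equality in
\eqref{tie}, applied to $a\tilde a$, gives
\[
0=(k(\tilde a^\star a^\star)|e)=(k(a^\star)|i(\tilde a)e).
\]
Hence $i(\tilde a)e=0$ for all $\tilde a\in\ta$, and so $e\perp k(\ta^2)$. Since
$k(\ta^2)\supseteq\cK_0$, the orthogonal complement of $k(\ta^2)$ in $\cH$ is
exactly $\C e$. By \eqref{comp}, the Brownian component $b$ of $x$ in $\ta$ has
$k(b)=k(b^\star)=e$. For $a=b$, equation \eqref{tie} reads $1=0$. Thus $\fa$ is
not decomposable in the mean.
\end{example}

In particular, the L\'{e}vy--Khinchin theorem does not hold for arbitrary
It\^{o} algebras in any completion whose topology implies mean square
convergence.

\subsection{The threshold of order $s$}

The last example rests on a discrete Hardy-type inequality.

\begin{example}\label{ex3}
Suppose that $\sum\mu_n^{-s}<\infty$. Let $\cK\subset\ell^2$ be the space of
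finitely supported sequences $f=(f_n)_{n\geq0}$, with standard basis
$e_0,e_1,\dots$. Define a vector $\zeta\in\ell^2$ and unit vectors $g_n\in\cK$
by
\[
\zeta_0=1,\qquad\zeta_n=\mu_n^{-s/2},\qquad
g_n=\frac{\zeta_ne_{n-1}-\zeta_{n-1}e_n}{(\zeta_{n-1}^2+\zeta_n^2)^{1/2}}
\qquad(n\geq1).
\]
The vectors $g_n$ with odd $n$ are orthonormal, and so are those with even $n$.
Consider the symmetric operators
\[
Y_1f=\sum_{n\ \mathrm{odd}}\mu_n(g_n|f)g_n,\qquad
Y_2f=\sum_{n\ \mathrm{even}}\mu_n(g_n|f)g_n
\]
on $\cK$, and let $\fa\subseteq\mathfrak{l}(\cK)$ be generated by
\[
x_1=(0,e_0,e_0,Y_1),\qquad x_2=(0,0,0,Y_2).
\]
Each $Y_j$ maps the span of $e_0,\dots,e_{n-1}$ into the span of
$e_0,\dots,e_n$, with norm at most $\mu_n$. So a word $w$ of length $n+1$ has
$\|k(w)\|\leq\mu_1\cdots\mu_n=M_n$.

The vector $Y_1e_0$ is a nonzero multiple of $g_1$. One of the two operators
sends $g_n$ to a combination of $g_{n-1}$ (absent for $n=1$) and $g_{n+1}$, in
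which the coefficient of $g_{n+1}$ is nonzero. By induction, $k(\fa^2)$ is the
span of the $g_n$, and $k(\fa)=\cK$. Thus $\fa$ is an It\^{o} algebra of class
$M$. The orthogonal complement of the $g_n$ in $\ell^2$ is $\C\zeta$, so
$Pk(x_1)=\zeta/\|\zeta\|^2$. The zeroth coordinate of this vector is not zero.

On the other hand, for $f\in\cK$ the sum
\[
f_0=\sum_{n\geq1}\Bigl(\frac{f_{n-1}}{\zeta_{n-1}}-\frac{f_n}{\zeta_n}\Bigr)
=\sum_{n\geq1}\bigl(\zeta_{n-1}^{-2}+\zeta_n^{-2}\bigr)^{1/2}(g_n|f)
\]
telescopes, and $\zeta_{n-1}^{-2}+\zeta_n^{-2}\leq2\mu_n^s$. The
Cauchy--Schwarz inequality gives
\[
|f_0|^2\leq2\Bigl(\sum_n\mu_n^{-s}\Bigr)\sum_n\mu_n^{2s}|(g_n|f)|^2
=2\Bigl(\sum_n\mu_n^{-s}\Bigr)\bigl(\|Y_1^sf\|^2+\|Y_2^sf\|^2\bigr).
\]
Consequently, if $k(x_1^sa_\lambda)\to0$ and $k(x_2^sa_\lambda)\to0$, then the
zeroth coordinate of $k(a_\lambda)$ tends to zero, and $k(a_\lambda)$ cannot
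converge to $Pk(x_1)$. By Proposition \ref{crit}, $\fa$ is not decomposable to
order $s$. This completes the proof of Theorem \ref{main}.
\end{example}

In Example \ref{ex3} every vector of $\cK$ is a finite sum of eigenvectors of
$Y_1$, and also of $Y_2$. The powers of either generator therefore grow at most
geometrically on each vector, so the bound \eqref{class} on mixed moments cannot
be replaced by bounds on the generators separately. Examples \ref{ex2} and
\ref{ex3} are not thermal in the sense of \cite{B1}, and we have not determined
whether the thresholds in (i)--(iii) change if only thermal algebras are
admitted.

\end{document}
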